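\documentclass[a4paper,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Nlf}{\mathbf{N}_{\mathrm{lf}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Orthogonal Intertwiners for Infinite Particle Systems\\
via a Two-Time Generating Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wagner proved that the orthogonal polynomials of the Poisson and Pascal processes intertwine a consistent infinite particle system with its $n$-particle dynamics, provided that the factorial moment measures are reversible for the finite systems. We give a short proof of this theorem that treats both processes at once. A chain of three equalities computes the joint generating functional of the configurations at times $0$ and $t$. The result is symmetric, so the infinite system is reversible, and the intertwining relations follow by orthogonal projection. No formula for the polynomials enters this argument. Correlated Brownian motions and uniform sticky Brownian motions are included as special cases.
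\end{abstract}

\tableofcontents

\section{Introduction}

An identity $P_t\Lambda=\Lambda Q_t$ between two Markov semigroups and a linear operator $\Lambda$ is called an \emph{intertwining relation}. For particle systems one looks for such identities with $P_t$ describing infinitely many particles and $Q_t$ only finitely many. On lattices, they arise from self-duality with respect to orthogonal polynomials \cite{FG,RS}, which is a tool in the study of fluctuations \cite{ACR}. The mechanism behind these dualities is consistency: a randomly chosen subsystem evolves as if the other particles were absent \cite{CGR}.

Floreani, Jansen, Redig and Wagner \cite{FJRW} gave a Hilbert space proof of the orthogonal intertwining relations for finite systems on general spaces. A consistent semigroup preserves the polynomials of degree at most $n$, so if it is self-adjoint, it commutes with their orthogonalization. An algebraic proof, also for finite systems, appears in \cite{FJW1}. For infinite systems, the Hilbert space proof requires a reversible measure for the \emph{infinite} dynamics, which is not available at the outset.

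Wagner \cite[Theorem~4.4]{W} pointed out this obstacle and proved the relations assuming reversibility of the $n$-particle dynamics only; see also \cite{Wthesis}. His proof has three parts. The first is an explicit formula for the infinite-dimensional Meixner polynomials, obtained from three combinatorial lemmas and a known factorization into univariate polynomials. The second is an identity that interchanges the dynamics with the addition of a particle, applied to each term of the explicit formulas. The third is invariance of the Poisson or Pascal law, obtained from the moment problem. Reversibility of the infinite system is deduced afterwards, by means of the chaos decomposition.

In this article we show that the obstacle can be removed directly. Write $e_u(\mu)$ for the product of $1+u(x)$ over the particles $x$ of a configuration $\mu$. Consistency turns $\E[e_u(\eta_0)e_v(\eta_t)]$ into a series whose $k$-th term involves $k$ particles. We reverse time in each term. The reversed series is an expectation for a system with a \emph{finite} random number of particles, so consistency can be applied once more. The outcome is symmetric in $u$ and $v$, which proves reversibility. The projection argument of \cite{FJRW} then gives the theorem.

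The proof needs neither the particle-addition identity, nor a separate proof of invariance, nor the chaos decomposition. About the polynomials it uses only their definition as projections and the classical norm identity that defines them on $L^2$. Since \cite{W} states the theorem in terms of explicit formulas, we also derive those formulas, together with the norm identity, from one binomial expansion. No result of \cite{W} is used.

The theorems and the explicit Meixner formula are Wagner's, and the projection step comes from \cite{FJRW}. Generating functions and inhomogeneous product measures are familiar tools for lattice dualities, see e.g.\ \cite{RS}. The substitution $u\mapsto u/(1-cu)$ used below is the one associated with Meixner's generating function \cite{Meixner,Lytvynov}, and the series in \eqref{eq:G} is known from the theory of exponential vectors \cite[Section~3.1]{FJW2}. On lattices, two-time covariance formulas are a known \emph{consequence} of orthogonal duality \cite{ACR}. What we have not found in the literature is the direct derivation in Proposition~\ref{prop:twotime}, which allows the argument to run in the opposite direction.

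Sections~\ref{sec:correlated} and~\ref{sec:sticky} state the results for correlated and for sticky Brownian motions. Section~\ref{sec:strategy} contains the general theorem, and Section~\ref{sec:proofs} contains all proofs.

\section{Correlated Brownian Motions}
\label{sec:correlated}

\subsection{The Model}

Take independent standard Brownian motions $W,W_1,W_2,\ldots$ and $0\le a\le1$. The processes
\[
X_{k,t}:=x_k+\sqrt{1-a}\,W_{k,t}+\sqrt a\,W_t,\qquad k\in\N,
\]
are \emph{correlated Brownian motions with pairwise correlation $a$}. Let $P_t^{[n]}$ be the semigroup of the first $n$ of them. These semigroups are \emph{strongly consistent} (compatible, in the language of \cite{LJR}): any $n$ distinct coordinates of a larger system, listed in any order, evolve according to $P_t^{[n]}$.

\subsection{Unlabeled Dynamics}
\label{sec:unlabeled}

For a finite or infinite sequence $x=(x_k)$ put $\iota(x):=\sum_k\delta_{x_k}$. The set of all these measures, including zero, is denoted by $\mathbf N$ and carries the $\sigma$-algebra generated by the maps $\mu\mapsto\mu(A)$. The measures that are finite on bounded sets form the subset $\Nlf$.

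By Kolmogorov's theorem, a strongly consistent family defines a Markov process $(X_t)_{t\geq0}$ for every finite or infinite initial sequence $x$. Put $\eta_t:=\iota(X_t)$. Two sequences with the same image under $\iota$ differ by a relabeling. Hence the law of $(\eta_t)_{t\ge0}$ depends only on $\mu=\iota(x)$, and $(\eta_t)_{t\geq0}$ inherits the Markov property. We write $\P_\mu$ and $\E_\mu$ for the corresponding probability and expectation.

\subsection{Multiple Wiener-It\^o Integrals}
\label{sec:polynomials}

For $\mu=\iota(x)$ and a function $f$ of $n$ variables, put
\[
J_nf(\mu):=\sum_{i_1,\ldots,i_n\text{ distinct}}f(x_{i_1},\ldots,x_{i_n}).
\]
This is the integral of $f$ against the factorial measure $\mu^{(n)}$. Let $\mathcal C_n$ be the space of symmetric, bounded, measurable functions of $n$ variables with bounded support. Functions of zero variables are constants, on which $J_0$ and $P_t^{[0]}$ act as the identity. The polynomials of degree at most $n$ on $\Nlf$ are
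\[
\mathcal P_n:=\operatorname{span}\{J_kf: 0\le k\le n,\ f\in\mathcal C_k\},\qquad \mathcal P_{-1}:=\{0\}.
\]
Let $\lambda$ be Lebesgue measure, $\pi_\lambda$ the law of the Poisson process with intensity measure $\lambda$, and $\Pi_n$ the orthogonal projection of $L^2(\pi_\lambda)$ onto $\mathcal P_{n-1}^\perp$. The \emph{multiple Wiener-It\^o integral} is
\begin{equation}
\label{eq:def}
I_nf:=\Pi_nJ_nf,\qquad f\in\mathcal C_n.
\end{equation}
One may replace $J_nf$ by $\mu\mapsto\int f\dx\mu^{\otimes n}$ here, because the terms with repeated indices belong to $\mathcal P_{n-1}$. The operator $I_n$ extends continuously to the space $L^2_{\mathrm{sym}}(\lambda^{\otimes n})$ of symmetric square-integrable functions, and it agrees with the usual explicit definition; see Proposition~\ref{prop:explicit}. For non-symmetric $f$ one sets $I_nf:=I_n\widetilde f$, where $\widetilde f$ is the average of $f$ over all permutations of its arguments.

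\subsection{Main Result}

\begin{theorem}[{\cite[Theorem~2.4 and Corollary~2.6]{W}}]
\label{thm:correlated}
For each $0\le a\le1$, the law $\pi_\lambda$ is reversible for unlabeled correlated Brownian motions. If $\zeta$ has law $\pi_\lambda$, then for all $n\in\N$, $t\ge0$ and $f\in L^2(\lambda^{\otimes n})$,
\[
\E_\zeta[I_nf(\eta_t)]=I_nP_t^{[n]}f(\zeta)\qquad\text{almost surely.}
\]
\end{theorem}

\section{Sticky Brownian Motions}
\label{sec:sticky}

\subsection{The Model}

\emph{Uniform sticky Brownian motions with stickiness $\theta>0$} are the solutions of the Howitt-Warren martingale problem with zero drift and characteristic measure $\frac\theta2\one_{[0,1]}(x)\dx x$. We use the same two published facts about them as \cite{W}.
\begin{enumerate}[(S1)]
\item The martingale problem is well posed, and its solutions form a strongly consistent family of Markov processes \cite{HW}.
\item The decreasing rearrangement of the $n$-particle process is reversible with respect to
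\[
m_\theta^{(n)}:=\sum_{k=1}^n\ \sum_{\substack{a_1,\ldots,a_k\ge1\\a_1+\cdots+a_k=n}}\frac{\theta^{k-n}}{a_1\cdots a_k}\,\lambda^{a_1,\ldots,a_k},
\]
see \cite[Theorem~4.17]{BW}. Here $\lambda^{a_1,\ldots,a_k}$ is the image of Lebesgue measure on $\{y_1>\cdots>y_k\}$ under the map that repeats each $y_i$ exactly $a_i$ times.
\end{enumerate}
By (S1), the construction of Section~\ref{sec:unlabeled} applies.

\subsection{Pascal Process and Meixner Polynomials}

Let $0<p<1$ and let $\alpha$ be a $\sigma$-finite measure. A \emph{Pascal process} $\zeta$ has independent counts in disjoint sets, and these counts are negative binomial:
\[
\E\bigl[z^{\zeta(A)}\bigr]=\Bigl(\frac{1-p}{1-pz}\Bigr)^{\alpha(A)},\qquad \alpha(A)<\infty,\quad 0\le z<1/p.
\]
Its law is denoted by $\rho_{p,\alpha}$. The \emph{infinite-dimensional Meixner polynomial} $\mathcal M_n^{p,\alpha}f$ is defined by \eqref{eq:def}, with the projection taken in $L^2(\rho_{p,\alpha})$. The role of $\lambda^{\otimes n}$ is played by
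\begin{equation}
\label{eq:lambda}
\lambda_n:=\sum_{\sigma}\Bigl(\prod_{S\in\sigma}(|S|-1)!\Bigr)\alpha_\sigma .
\end{equation}
The sum runs over the partitions $\sigma$ of $\{1,\ldots,n\}$, and $\alpha_\sigma$ is the image of $\alpha^{\otimes|\sigma|}$ under the map sending $(y_S)_{S\in\sigma}$ to the vector $x$ with $x_i=y_S$ for $i\in S$. As before, $\mathcal M_n^{p,\alpha}$ extends to $L^2(\lambda_n)$ by continuity and symmetrization.

\subsection{Main Result}

\begin{theorem}[{\cite[Theorem~3.5 and Corollary~3.7]{W}}]
\label{thm:sticky}
Let $\theta>0$, $\alpha=\theta\lambda$ and $0<p<1$. The law $\rho_{p,\alpha}$ is reversible for unlabeled uniform sticky Brownian motions with stickiness $\theta$. If $\zeta$ has law $\rho_{p,\alpha}$, then for all $n\in\N$, $t\ge0$ and $f\in L^2(\lambda_n)$,
\[
\E_\zeta[\mathcal M_n^{p,\alpha}f(\eta_t)]=\mathcal M_n^{p,\alpha}P_t^{[n]}f(\zeta)\qquad\text{almost surely.}
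\]
\end{theorem}

\section{Strategy for the Proof}
\label{sec:strategy}

Both results are instances of a theorem about unlabeled systems, which we state on an arbitrary Borel space $E$ with a $\sigma$-finite measure $\alpha$. Fix measurable sets $E_j\uparrow E$ with $\alpha(E_j)<\infty$, and call a set \emph{bounded} if it lies in some $E_j$. For $E=\R$ with a multiple of Lebesgue measure, take $E_j=[-j,j]$. The notation introduced above then carries over.

\subsection{Consistency}

We work in the setting of \cite[Section~4]{W}. Thus $(\eta_t)_{t\ge0}$, $(\P_\mu)_{\mu\in\mathbf N}$ is a Markov family on $\mathbf N$. Each $\eta_t$ is proper, that is, a sum of Dirac measures at random points, and $x\mapsto\P_{\iota(x)}[\eta_t\in A]$ is measurable on $E^N$ for all $N\le\infty$ and measurable $A$. Put
\[
P_tF(\mu):=\E_\mu[F(\eta_t)].
\]
The points of a locally finite configuration can be enumerated measurably \cite[Section~6.1]{LP}. Therefore $P_tF$ and $J_nf$ are measurable on $\Nlf$, and all initial laws below are concentrated on this set.

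The process is \emph{conservative} if $\eta_t(E)=\mu(E)$ holds $\P_\mu$-almost surely for all $\mu$ and $t$. In that case the $n$-particle semigroup is defined on symmetric functions on $E^n$ by
\begin{equation}
\label{eq:npart}
P_t^{[n]}(F\circ\iota):=(P_tF)\circ\iota.
\end{equation}

\begin{definition}[{\cite[Definition~4.1]{W}}]
A conservative process is \emph{consistent} if
\begin{equation}
\label{eq:cons}
P_tJ_nf=J_nP_t^{[n]}f\qquad\text{on }\mathbf N
\end{equation}
for all $t\ge0$, $n\in\N$ and all symmetric measurable $f:E^n\to[0,\infty)$.
\end{definition}

\subsection{Main Result: the General Form}

One constant $c\ge0$ distinguishes the two cases:
\[
\begin{array}{llll}
\text{Poisson case:}& \rho:=\pi_\alpha,& c:=0,& m_n:=\alpha^{\otimes n};\\[2pt]
\text{Pascal case:}& \rho:=\rho_{p,\alpha},& c:=p/(1-p),& m_n:=c^n\lambda_n.
\end{array}
\]
Put $\gamma:=1+c$, and let $m_0$ be the unit mass on the one-point space $E^0$. From now on $I_n$ denotes the operator \eqref{eq:def} in $L^2(\rho)$, so that $I_n=\mathcal M_n^{p,\alpha}$ in the Pascal case. Its extension to $L^2_{\mathrm{sym}}(m_n)$ rests on the classical identity
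\begin{equation}
\label{eq:norm}
\|I_nf\|_{L^2(\rho)}^2=n!\,\gamma^n\,\|f\|_{L^2(m_n)}^2,\qquad f\in\mathcal C_n,
\end{equation}
see \cite{LP,Lytvynov}. It does not involve the dynamics, and we reprove it in Proposition~\ref{prop:explicit}.

\begin{theorem}[{\cite[Theorem~4.4 and Corollary~4.5]{W}}]
\label{thm:main}
Let $(\eta_t)_{t\ge0}$ be conservative and consistent. Assume that for every $n$ the image of $m_n$ under $\iota$ is reversible, that is,
\begin{equation}
\label{eq:rev}
\int g\,P_t^{[n]}f\dx m_n=\int f\,P_t^{[n]}g\dx m_n
\end{equation}
for all $t\ge0$ and all symmetric measurable $f,g\ge0$. Then the following hold.
\begin{enumerate}[\normalfont(i)]
\item The law $\rho$ is reversible for $(\eta_t)_{t\ge0}$.
\item For all $n\in\N_0$, $t\ge0$ and $f\in L^2_{\mathrm{sym}}(m_n)$, we have $P_tI_nf=I_nP_t^{[n]}f$ $\rho$-almost surely.
\end{enumerate}
\end{theorem}

We prove (i) first and deduce (ii). For (i) we apply \eqref{eq:cons} under two different initial laws. One is a tilted version of $\rho$, and the other lives on finite configurations. The hypothesis \eqref{eq:rev} carries us from the first to the second.

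\section{Proofs}
\label{sec:proofs}

\subsection{Two Initial Laws}

For a bounded measurable function $h\ge0$ on $E$ and $\mu=\iota(x)$, put
\begin{equation}
\label{eq:e}
e_h(\mu):=\prod_i\bigl(1+h(x_i)\bigr)=\sum_{k\ge0}\frac1{k!}J_kh^{\otimes k}(\mu).
\end{equation}
For $0\le u\in\mathcal C_1$ with $c\sup u<1$, the generating functional $G(u):=\int e_u\dx\rho$ is
\begin{equation}
\label{eq:G}
G(u)=
\left\{\begin{array}{ll}
\exp\int u\dx\alpha&\text{(Poisson)}\\[3pt]
\exp\bigl(-\int\log(1-cu)\dx\alpha\bigr)&\text{(Pascal)}
\end{array}\right\}
=\sum_{k\ge0}\frac1{k!}\int u^{\otimes k}\dx m_k .
\end{equation}
The first equality is the definition of $\rho$ if $u$ is a step function, and it follows in general by monotone convergence. The second is clear in the Poisson case. In the Pascal case it is the exponential formula
\[
\exp\sum_{j\ge1}\frac{b_j}{j!}=\sum_{k\ge0}\frac1{k!}\sum_{\sigma}\prod_{S\in\sigma}b_{|S|},
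\qquad b_j=(j-1)!\,c^j\int u^j\dx\alpha,
\]
where $\sigma$ runs over the partitions of $\{1,\ldots,k\}$. From the closed form in \eqref{eq:G} we read off, in both cases,
\begin{equation}
\label{eq:shift}
G(u+h)=G(u)\,G\Bigl(\frac h{1-cu}\Bigr),\qquad 0\le u,h\in\mathcal C_1,\quad c\sup(u+h)<1.
\end{equation}

We only need small test functions. Let
\[
\mathcal U:=\Bigl\{u\in\mathcal C_1:0\le u\le\frac1{3\gamma}\Bigr\},\qquad \hat u:=\frac u{1-cu}.
\]
For $u\in\mathcal U$ we have $\hat u\le1/(2\gamma)$. All arguments of $G$ below are bounded by $1/\gamma$, so \eqref{eq:G} and \eqref{eq:shift} apply to them.

We also use \emph{polarization}: a permutation-invariant finite signed measure on $E_j^k$ is determined by the integrals of $v^{\otimes k}$, $v\in\mathcal U$. Indeed, for $v=\sum_{i=1}^k s_i\one_{A_i}$ with $A_i\subset E_j$ and small $s_i\ge0$, the coefficient of $s_1\cdots s_k$ in the integral is $k!$ times the measure of $A_1\times\cdots\times A_k$.

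Say that a probability measure $\nu$ on $\Nlf$ has \emph{profile} $g$ if its factorial moment measures are $g^{\otimes k}m_k$, that is,
\[
\int J_kf\dx\nu=\int f\,g^{\otimes k}\dx m_k\qquad\text{for all $k$ and all measurable }f\ge0.
\]

\begin{lemma}
\label{lem:profiles}
For $u\in\mathcal U$, define probability measures $\rho_u$ and $\tau_u$ by
\[
\int F\dx\rho_u:=\frac1{G(u)}\int F\,e_u\dx\rho,\qquad
\int F\dx\tau_u:=\frac1{G(u)}\sum_{k\ge0}\frac1{k!}\int (F\circ\iota)\,u^{\otimes k}\dx m_k.
\]
Then $\rho_u$ has profile $1+\gamma\hat u$, and $\tau_u$ has profile $\hat u$.
\end{lemma}

\begin{proof}
Let $v\in\mathcal U$. We have $e_ue_v=e_{u+(1+u)v}$, and $e_v\circ\iota=(1+v)^{\otimes k}$ on $E^k$. Since $(1+u)/(1-cu)=1+\gamma\hat u$, equations \eqref{eq:G} and \eqref{eq:shift} give
\[
\int e_v\dx\rho_u=\frac{G(u+(1+u)v)}{G(u)}=G\bigl((1+\gamma\hat u)v\bigr),\qquad
\int e_v\dx\tau_u=\frac{G(u+uv)}{G(u)}=G(\hat uv).
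\]
Replace $v$ by $sv$ with $0\le s\le1$, expand by \eqref{eq:e} and \eqref{eq:G}, and compare the coefficients of $s^k$. This proves the claim for $f=v^{\otimes k}$. By polarization the measures in question agree on every $E_j^k$, and hence on $E^k$.
\end{proof}

\subsection{Reversibility}

\begin{proposition}
\label{prop:twotime}
Under the assumptions of Theorem~\ref{thm:main}, for all $u,v\in\mathcal U$ and $t\ge0$,
\begin{equation}
\label{eq:twotime}
\int e_u\,P_te_v\dx\rho=G(u)\,G(v)\sum_{k\ge0}\frac{\gamma^k}{k!}\int\hat v^{\otimes k}\,P_t^{[k]}\hat u^{\otimes k}\dx m_k<\infty.
\end{equation}
\end{proposition}

\begin{proof}
All terms below are non-negative, so sums and integrals may be interchanged. For bounded measurable $g,h\ge0$ put
\[
\Phi(g,h):=\sum_{k\ge0}\frac1{k!}\int g^{\otimes k}\,P_t^{[k]}h^{\otimes k}\dx m_k.
\]
By \eqref{eq:e} and consistency \eqref{eq:cons},
\begin{equation}
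\label{eq:A}
\int P_te_h\dx\nu=\Phi(g,h)\qquad\text{whenever $\nu$ has profile $g$.}
\end{equation}
By \eqref{eq:npart}, we have $P_t^{[k]}(1+h)^{\otimes k}=(P_te_h)\circ\iota$ on $E^k$. Thus \eqref{eq:rev} and the definition of $\tau_v$ give
\begin{equation}
\label{eq:B}
\Phi(1+h,v)=\Phi(v,1+h)=G(v)\int P_te_h\dx\tau_v.
\end{equation}
With the two profiles from Lemma~\ref{lem:profiles}, we obtain
\[
\int P_te_v\dx\rho_u
\overset{\eqref{eq:A}}{=}\Phi(1+\gamma\hat u,v)
\overset{\eqref{eq:B}}{=}G(v)\int P_te_{\gamma\hat u}\dx\tau_v
\overset{\eqref{eq:A}}{=}G(v)\,\Phi(\hat v,\gamma\hat u).
\]
Multiplying by $G(u)$ yields the formula. Since $\gamma\hat u\le1$, we have $\Phi(\hat v,\gamma\hat u)\le G(\hat v)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~{\normalfont(i)}]
Start the process with law $\rho$. The left-hand side of \eqref{eq:twotime} is $\E[e_u(\eta_0)e_v(\eta_t)]$, and the right-hand side is symmetric in $u$ and $v$ by \eqref{eq:rev}. Take $u=\sum_i(y_i-1)\one_{A_i}$ and $v=\sum_i(z_i-1)\one_{A_i}$ with disjoint bounded measurable sets $A_1,\ldots,A_r$. It follows that
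\[
\E\Bigl[\prod_{i=1}^ry_i^{\eta_0(A_i)}z_i^{\eta_t(A_i)}\Bigr]
\]
is finite and invariant under $y\leftrightarrow z$ for $y,z\in[1,1+\frac1{3\gamma}]^r$. A convergent power series is determined by its values on an open box. So the joint law of the vectors $(\eta_0(A_i))_{i\le r}$ and $(\eta_t(A_i))_{i\le r}$ is unchanged when they are swapped. These joint laws determine the law of $(\eta_0,\eta_t)$, which therefore equals that of $(\eta_t,\eta_0)$.
\end{proof}

\subsection{Intertwining Relations}

We can now run the projection argument of \cite{FJRW}. The only addition is a truncation, needed because $P_t^{[k]}$ does not preserve bounded supports.

\begin{proof}[Proof of Theorem~\ref{thm:main}~{\normalfont(ii)}]
By (i) and Jensen's inequality, $P_t$ is a well-defined self-adjoint contraction on $L^2(\rho)$. Likewise, \eqref{eq:rev} makes $P_t^{[k]}$ a contraction on $L^2_{\mathrm{sym}}(m_k)$.

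For $0\le f\in\mathcal C_k$ put $f_j:=\one_{E_j^k}P_t^{[k]}f\in\mathcal C_k$. Then $f_j\uparrow P_t^{[k]}f$, and $J_kf_j\uparrow P_tJ_kf$ by \eqref{eq:cons}. Both limits are square-integrable, so
\begin{equation}
\label{eq:trunc}
f_j\to P_t^{[k]}f\ \text{ in }L^2(m_k),\qquad J_kf_j\to P_tJ_kf\ \text{ in }L^2(\rho).
\end{equation}
Taking $k<n$ shows that $P_t$ maps the closure of $\mathcal P_{n-1}$ into itself. Being self-adjoint, $P_t$ commutes with $\Pi_n$. Taking $k=n$ in \eqref{eq:trunc} now gives
\[
P_tI_nf=P_t\Pi_nJ_nf=\Pi_nP_tJ_nf=\lim_{j\to\infty}I_nf_j=I_nP_t^{[n]}f.
\]
Both sides are bounded linear operators in $f$ by \eqref{eq:norm}, and the non-negative elements of $\mathcal C_n$ span a dense subspace of $L^2_{\mathrm{sym}}(m_n)$. This proves (ii).
\end{proof}

\subsection{The Polynomials: Norm and Explicit Formula}

This subsection uses only Lemma~\ref{lem:profiles}. It proves \eqref{eq:norm} and identifies \eqref{eq:def} with the operators of \cite{W}. Define $R:\mathcal C_{k+1}\to\mathcal C_k$ by
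\[
Rf(x):=\int f(x,y)\,\bigl(m_1+c\,\iota(x)\bigr)(\dd y),\qquad x\in E^k.
\]

\begin{proposition}
\label{prop:explicit}
For every $f\in\mathcal C_n$, the identity \eqref{eq:norm} holds, and $\rho$-almost surely
\begin{equation}
\label{eq:explicit}
I_nf=\sum_{k=0}^n\binom nk(-1)^{n-k}J_kR^{n-k}f.
\end{equation}
\end{proposition}

In the Poisson case $R$ integrates one variable against $\alpha$, and \eqref{eq:explicit} is the usual formula for the Wiener-It\^o integral. In the Pascal case $R$ integrates against $c\,(\alpha+\delta_{x_1}+\cdots+\delta_{x_k})$. Since $(-c)^{n-k}=(1-1/p)^{k-n}$, equation \eqref{eq:explicit} is then the formula by which \cite{W} defines $\mathcal M_n^{p,\alpha}$.

\begin{proof}
First note that $m_{k+1}(\dd x,\dd y)=m_k(\dd x)\,(m_1+c\,\iota(x))(\dd y)$. This is trivial in the Poisson case. In \eqref{eq:lambda}, the index $k+1$ either forms a new block or joins a block $S$, which multiplies the weight by $|S|$; these two options give the terms $\alpha$ and $\sum_i\delta_{x_i}$.

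Let $Q$ be the right-hand side of \eqref{eq:explicit} and let $u\in\mathcal U$. By Lemma~\ref{lem:profiles}, $Q$ is $\rho_u$-integrable and
\[
\int Q\dx\rho_u=\sum_{k=0}^n\binom nk(-1)^{n-k}\int f(x)\prod_{i=1}^k\bigl(1+\gamma\hat u(x_i)\bigr)\,m_n(\dd x)
=\gamma^n\int f\,\hat u^{\otimes n}\dx m_n.
\]
The last step is the expansion of $\prod_{i=1}^n\bigl((1+\gamma\hat u(x_i))-1\bigr)$, combined with the symmetry of $f$ and $m_n$. Replace $u$ by $su$ and multiply by $G(su)=1+O(s)$. As $s\downarrow0$,
\[
\sum_{k\ge0}\frac{s^k}{k!}\int Q\,J_ku^{\otimes k}\dx\rho=s^n\gamma^n\int f\,u^{\otimes n}\dx m_n+O(s^{n+1}).
\]
Comparing coefficients and polarizing, we find that $Q\perp\mathcal P_{n-1}$ and that
\[
\int Q\,J_ng\dx\rho=n!\,\gamma^n\int fg\dx m_n,\qquad g\in\mathcal C_n.
\]
Since $J_nf-Q\in\mathcal P_{n-1}$, the orthogonality gives $Q=I_nf$. The choice $g=f$ then gives \eqref{eq:norm}.
\end{proof}

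\subsection{The Two Models}

\begin{proof}[Proof of Theorems~\ref{thm:correlated} and~\ref{thm:sticky}]
We check the assumptions of Theorem~\ref{thm:main}, along the same lines as \cite{W}. Both systems are conservative by construction. They are consistent because strong consistency gives
\[
P_tJ_nf(\iota(x))=\sum_{i_1,\ldots,i_n\text{ distinct}}\E\bigl[f(X_{i_1,t},\ldots,X_{i_n,t})\bigr]=J_nP_t^{[n]}f(\iota(x)),\qquad f\ge0.
\]

For correlated Brownian motions, $P_t^{[n]}$ is convolution with a centered Gaussian law. That law is invariant under $y\mapsto-y$, so \eqref{eq:rev} holds for $m_n=\lambda^{\otimes n}$.

For sticky Brownian motions, we compute the image of $\lambda_n$ under decreasing rearrangement. Split each term of \eqref{eq:lambda} according to the order of the values $y_S$; ties form a null set. This produces a sum over ordered set partitions. There are $n!/(a_1!\cdots a_k!)$ of them with block sizes $a_1,\ldots,a_k$, and each contributes $\theta^k\prod_i(a_i-1)!\,\lambda^{a_1,\ldots,a_k}$. The image is therefore $n!\,\theta^nm_\theta^{(n)}$. The integrands in \eqref{eq:rev} are symmetric, so \eqref{eq:rev} follows from (S2).

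Theorem~\ref{thm:main} now gives reversibility, as well as the intertwining relations for symmetric $f$. For general $f\in L^2(m_n)$, the bound $|f|\le n!\,\widetilde{|f|}$ shows that $P_t^{[n]}f$ is a well-defined element of $L^2(m_n)$. By strong consistency, $P_t^{[n]}$ commutes with permutations of the coordinates, and hence with symmetrization. So the relation for $f$ is the relation for $\widetilde f$.
\end{proof}

\end{document}
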